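\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}

\title[Optimal stopping without positive jumps]{Optimal stopping problems for Markov processes without positive jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the optimal stopping problem with random discounting and cost of observations for a strong Markov process without positive jumps, for every nonnegative Borel reward and every starting point. The value function is obtained by integrating the unique solution of a scalar equation of Volterra type, whose kernel is built from Laplace transforms of hitting times. It is also the limit of an explicit one-pass recursion. This removes the threshold condition and the finite cost condition from a theorem of Ciss\'e, Patie and Tanr\'e, and it requires none of the restrictions on the process and the reward made by Egami and Koike in the L\'evy case. As applications, we price a call option with running costs and show that, in the presence of jumps, no formula with a bounded number of thresholds can hold.
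\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_t)_{t\ge0}$ be a strong Markov process with values in an interval $E$ and without positive jumps. This paper is about the optimal stopping problem
\begin{equation}\label{problem}
V(x)=\sup_T\EE_x\big[e^{-A_T}g(X_T)-C_T\big],\qquad x\in E .
\end{equation}
The reward $g$ is a nonnegative Borel function and the random discount $A$ is a continuous additive functional. The cost of observations is $C_t=\int_0^te^{-A_s}\,dB_s$, where $B$ is a second such functional. The supremum is taken over the stopping times of finite expected cost.

Without cost, $V$ is the least excessive majorant of $g$ (Dynkin \cite{Dy}, Shiryaev \cite{Sh}), and the difficulty is to compute it. For linear diffusions this was done by Salminen \cite{Sa} through the Martin representation, by Beibel and Lerche \cite{BL} through a change of measure, and by Dayanik and Karatzas \cite{DK} through concave majorants. Dayanik \cite{Da} and Lamberton and Zervos \cite{LZ} treat random discounting, the latter for Borel rewards.

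Ciss\'e, Patie and Tanr\'e \cite{CPT} included the cost, assuming that $\delta(x)=\EE_x[C_\infty]$ is finite. For diffusions they reduced \eqref{problem} to an optimization over two thresholds. For regular Feller processes without positive jumps they proved the following \cite[Theorem 4.2]{CPT}. Let $h$ be the increasing function whose ratios are the Laplace transforms of upward passage times. If $D^*=\sup_E(g+\delta)/h$ is finite and equals the supremum over the levels above $x$, then
\begin{equation}\label{cpt}
V(x)=D^*h(x)-\delta(x).
\end{equation}
This settles the starting points from which one should simply wait for the process to rise, and leaves the others open.

Most other work on processes with jumps gives conditions under which a rule with one or two thresholds is optimal; see \cite{CST,CM,LY,MS,Su}. The closest results to ours are due to Egami and Koike. In \cite{EK1} they give a constructive procedure for spectrally negative L\'evy processes which allows several continuation intervals. They assume a constant discount rate and a piecewise smooth reward. The process must have bounded variation or a Gaussian part, a finite mean, and a L\'evy measure without atoms. In \cite{EK2} they give an iterative algorithm for continuous rewards and strong Feller processes whose points are regular for themselves. It allows jumps in both directions, but each step requires the hitting distribution of a new set.

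We solve \eqref{problem} with no assumption on the regularity of $g$, the structure of the jumps or the shape of the stopping region. Write $\phi(x,y)$ for the discounted probability of hitting $y$ from $x$. The function $y\mapsto\phi(x,y)\phi(y,x)$, $y\le x$, turns out to be the distribution function of a probability measure $K(x,dy)$. In the setting of \cite{CPT}, we prove that whenever $V$ is finite,
\[
\frac{V(x)+\delta(x)}{h(x)}=w(x)+\int f(y)\,K(x,dy),
\]
where $f$ is the unique solution of
\[
f(a)=\sup_{b\ge a}\frac{(g+\delta)(b)/h(b)-w(b)-\int_{y<a}f(y)\,K(b,dy)}{K(b,[a,b])},\qquad a\in E .
\]
The term $w$ depends only on the behaviour of $g+\delta$ at the left end of $E$, and it vanishes under the usual growth conditions. The right-hand side involves $f$ only to the left of $a$, so the equation is solved in one sweep from left to right. Formula \eqref{cpt} describes the first interval on which $f$ is constant. The equation persists when $\delta$ is infinite and when there is no discounting at all.

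Our strategy is as follows. First, we absorb the cost into the reward and divide by $h$, as in \cite{BL,CPT}. Then we solve the problem with finitely many stopping levels by a recursion and pass to the limit. Finally, we observe that the right-hand side of the equation decreases when the candidate value function increases, which yields uniqueness. The idea of writing a value function as the expectation of a function of an extremum is taken from \cite{CST,FK,MS,Su}. It is pointed out in \cite{EK1} that no general method was known for finding that function beyond the one-sided case. The equation above is such a method for processes without positive jumps.

Section \ref{prelim} constructs the kernel $K$. Section \ref{main} contains the main result, Theorem \ref{thm}. Section \ref{ext} extends it to arbitrary discounting and costs, and Section \ref{examples} is devoted to examples.

\section{Preliminaries}\label{prelim}

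Throughout, $E=(l,r)$ or $E=[l,r)$, and $L_b=E\cap(-\infty,b]$. The process $X$ is right-continuous and strong Markov with respect to a filtration satisfying the usual conditions, and it has lifetime $\zeta\le\infty$. On $(0,\zeta)$ its paths have left limits in $E$ and satisfy $X_t\le X_{t-}$. Thus a path moving upwards visits every intermediate level. On an interval $[0,t]$ with $t<\zeta$, it attains its minimum and crosses any given interval finitely often. We set
\[
T_y=\inf\{t\ge0;\ X_t=y\},\qquad \sigma_a=\inf\{t\ge0;\ X_t\le a\},
\]
and we assume that $\PP_x(T_y<\infty)>0$ whenever $x<y$.

The additive functionals $A$ and $B$ are continuous, nondecreasing and finite on $[0,\zeta)$, and the cost stops accruing at $\zeta$. By convention $e^{-A_T}=0$ on $\{T\ge\zeta\}$, which includes $\{T=\infty\}$. Put
\[
Q_Tu(x)=\EE_x\big[e^{-A_T}u(X_T)\big],\qquad \phi(x,y)=Q_{T_y}1(x).
\]
For $x\le y\le z$ the strong Markov property gives $\phi(x,z)=\phi(x,y)\phi(y,z)$. Hence, as in \cite[Proposition 4.1]{CPT}, there is a positive nondecreasing function $h$ such that $\phi(x,y)=h(x)/h(y)$ for $x\le y$. We shall work with
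\[
H_Tu=\frac{Q_T(hu)}{h},\qquad k(x,y)=\frac{\phi(x,y)h(y)}{h(x)}.
\]
Note that $k(x,y)=1$ for $x\le y$, and $k(x,y)=\phi(x,y)\phi(y,x)$ for $y\le x$.

If $T'$ is the first visit to $y$ at or after $T$, then $Q_T\phi(\cdot,y)(x)=\EE_x[e^{-A_{T'}}]$. Consequently,
\begin{equation}\label{basic}
H_Tk(\cdot,y)\ \text{is nonincreasing in $T$, and equals $k(\cdot,y)$ if $T\le T_y$.}
\end{equation}
In particular, $H_T1=1$ on $L_b$ when $T\le T_b$. Taking $T=T_{x'}$ in \eqref{basic} shows that $k(x,y)\ge k(x',y)$ for $x\le x'$.

Until Section \ref{ext} we assume that
\begin{equation}
k(x,y)<1\qquad\text{whenever } y<x.\tag{T}
\end{equation}
This always holds if $A$ is strictly increasing, as it is in \cite{CPT}. If $A=0$, it expresses transience.

\begin{lemma}\label{kernel}
For each $x\in E$ there is a probability measure $K(x,\cdot)$ on $L_x$ such that $K(x,L_y)=k(x,y)$ for all $y\in E$. Write $Kf(x)=\int f(y)K(x,dy)$. If $f\ge0$, or if $K|f|$ is finite, then
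\begin{equation}\label{key}
H_{\sigma_a}Kf=K(f\one_{L_a}),\qquad a\in E .
\end{equation}
\end{lemma}

\begin{proof}
For $y<x$, let $\rho_y$ be the first visit to $x$ after $\sigma_y$. A path which returns to $x$ from $L_y$ passes through $y$, so $k(x,y)=\EE_x[e^{-A_{\rho_y}}]$. This is nondecreasing in $y$.

Let $x>y_n\downarrow y\ge l$, and let $\rho^{(j)}$ be the end of the $j$th round trip from $x$ to $L_{y_1}$ and back. Since $\EE_x[e^{-A_{\rho^{(j)}}}]=k(x,y_1)^j$, condition (T) gives $e^{-A_{\rho^{(j)}}}\to0$ a.s. The sequence $\rho_{y_n}$ is nondecreasing, and each of its finite terms is one of the $\rho^{(j)}$. So either $e^{-A_{\rho_{y_n}}}\to0$, or $\rho_{y_n}$ is eventually equal to a finite time $\rho$. In the second case the path attains on $[0,\rho]$ a minimum which is at most $y$, so that $y\in E$ and $\rho_y=\rho$. By dominated convergence, $k(x,y_n)\to k(x,y)$ if $y\in E$, and $k(x,y_n)\to0$ if $y=l\notin E$. Hence $k(x,\cdot)$ is a distribution function on $E$.

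It suffices to check \eqref{key} for $f=\one_{L_y}$. If $y\le a$, then $\sigma_a\le T_y$ and \eqref{basic} applies. If $y>a$, then $k(X_{\sigma_a},y)=1=k(X_{\sigma_a},a)$, and we are back to the case $y=a$.
\end{proof}

One may think of $K(x,\cdot)$ as the law of the overall infimum of the Doob $h$-transform of $X$. By (T), $K(b,(a,b])>0$ for all $a<b$. We also record a consequence of the strong Markov property: a function which is invariant under $H_{\sigma_a}$ is invariant under $H_T$ for every $T\le\sigma_a$.

\begin{definition}
Let $\cS$ be the set of nonincreasing functions $u:E\to(-\infty,\infty]$ such that $H_Tu\le H_Su$ on $L_b$, for all $b\in E$ and all stopping times $S\le T\le T_b$.
\end{definition}

These expectations exist because $u\ge u(b)$ on $L_b$. The class $\cS$ is a convex cone. It contains the real constants and is closed under increasing limits.

\begin{lemma}\label{cone}
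\begin{enumerate}
\item If $f$ is real and nonincreasing, then $Kf\in\cS$.
\item If $u\in\cS$ and $u\ge0$, then $H_Tu\le u$ for every stopping time $T$.
\item Let $l\notin E$ and let $u\ge0$ be a finite Borel function. If $H_{\sigma_a}u=u$ for all $a\in E$, then $u\in\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $L_b$ we have $Kf=f(b)+\int_0^\infty K(\cdot,\{f>f(b)+s\})\,ds$. Each nonzero integrand is a function $k(\cdot,y)$ or an increasing limit of such functions. These belong to $\cS$ by \eqref{basic}.

(2) Apply the definition to $0\le T\wedge T_b$, let $b\uparrow r$ and use Fatou's lemma.

(3) Put $M_t=e^{-A_t}(hu)(X_t)$. For $S\le T$, the strong Markov property gives
\[
\EE_x[M_T;T<\sigma_a]=\EE_x[M_{\sigma_a};T<\sigma_a]\le\EE_x[M_{\sigma_a};S<\sigma_a]=\EE_x[M_S;S<\sigma_a].
\]
Letting $a\downarrow l$ yields $H_Tu\le H_Su$. The choice $S=0$, $T=T_b$ shows that $u$ is nonincreasing.
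\end{proof}

\section{Optimal stopping problem for one-sided processes}\label{main}

The solution of \eqref{problem} is reached in three steps.
\begin{enumerate}
\item We absorb the cost into the reward, which may thereby become unbounded below.
\item We solve the problem with finitely many stopping levels and let their number grow.
\item We represent the limit by means of $K$ and identify the integrand.
\end{enumerate}

\subsection{Removing the cost of observations}
Instead of the finiteness of $\delta$, we assume only that
\begin{equation}
\EE_x[C_{T_b}]<\infty\qquad\text{whenever } x\le b.\tag{F}
\end{equation}

\begin{lemma}\label{cost}
Under \textup{(F)} there is a nondecreasing function $m$, unique up to an additive constant, such that $\EE_x[C_{T_b}]=h(x)(m(b)-m(x))$ for $x\le b$. If $\delta$ is finite, one may take $m=-\delta/h$. Put $G=g/h-m$. Then, for $x\le b$ and $T\le T_b$,
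\begin{equation}\label{costid}
\EE_x[C_T]=h(x)\big(H_Tm(x)-m(x)\big),\qquad Q_Tg(x)-\EE_x[C_T]=h(x)\big(m(x)+H_TG(x)\big).
\end{equation}
Moreover, the supremum in \eqref{problem} may be restricted to the times $T$ such that $T\le T_b$ for some $b\ge x$.
\end{lemma}

\begin{proof}
For $x\le b\le b'$, the strong Markov property gives $\EE_x[C_{T_{b'}}]=\EE_x[C_{T_b}]+\phi(x,b)\EE_b[C_{T_{b'}}]$. Dividing by $h(x)$ shows that $m$ exists. The same identity with $C_\infty$ in place of $C_{T_{b'}}$ shows that $-\delta/h$ is a possible choice.

The strong Markov property at $T\le T_b$ gives $\EE_x[C_{T_b}]=\EE_x[C_T]+h(x)(m(b)-H_Tm(x))$, and \eqref{costid} follows. Finally, since $g\ge0$, the payoff of $T\wedge T_b$ is at least $\EE_x[e^{-A_T}g(X_T);T\le T_b]-\EE_x[C_T]$. This tends to the payoff of $T$ as $b\uparrow r$.
\end{proof}

From now on in this section, $G$ may be any real function on $E$.

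\subsection{Finitely many stopping levels}
Let $Y=\{y_1<\dots<y_n\}\subset E$, and put $J_1=L_{y_1}$ and $J_i=(y_{i-1},y_i]$ for $i\ge2$. Define successively
\begin{equation}\label{rec}
c_i=\max_{i\le j\le n}\frac{G(y_j)-\sum_{p<i}c_p\,K(y_j,J_p)}{K(y_j,J_i\cup\dots\cup J_j)},\qquad i=1,\dots,n .
\end{equation}
The denominators are positive by (T). Let $f_Y$ be equal to $c_i$ on $J_i$ and to $c_n$ on $(y_n,r)$, and put $u_Y=Kf_Y$. Let $\tau_Y$ be the first entrance time into
\[
\Gamma_Y=\{y_i;\ i<n,\ c_i>c_{i+1}\}\cup\{y_n\}.
\]

\begin{lemma}\label{finite}
We have $c_1\ge\dots\ge c_n$, so that $u_Y\in\cS$. Moreover, $u_Y\ge G$ on $Y$, and $u_Y=H_{\tau_Y}G$ on $L_{y_n}$.
\end{lemma}

\begin{proof}
Write $N_{ij}/D_{ij}$ for the fraction in \eqref{rec}. For $j>i$,
\[
N_{i+1,j}-c_iD_{i+1,j}=N_{ij}-c_iD_{ij}\le0 .
\]
Hence $c_{i+1}\le c_i$, with equality if the maximum defining $c_i$ is attained at some $j>i$. So, for $y_i\in\Gamma_Y$, this maximum is attained at $j=i$. Since $N_{ii}-c_iD_{ii}=G(y_i)-u_Y(y_i)$, we obtain $u_Y\ge G$ on $Y$, with equality on $\Gamma_Y$.

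Next, $u_Y=c_n+\sum_{i<n}(c_i-c_{i+1})k(\cdot,y_i)$, and $\tau_Y\le T_y$ for every $y\in\Gamma_Y$. By \eqref{basic}, $u_Y=H_{\tau_Y}u_Y=H_{\tau_Y}G$ on $L_{y_n}$.
\end{proof}

\begin{lemma}\label{least}
The function $v(x)=\sup\{u_Y(x);\ \max Y\ge x\}$ is the least element of $\cS$ which majorizes $G$. There is an increasing sequence of finite sets $Y_n$ such that $u_{Y_n}\to v$, the convergence being eventually increasing on each $L_b$. If \textup{(F)} holds and $G=g/h-m$, then $V=h(m+v)$.
\end{lemma}

\begin{proof}
Suppose that $u\in\cS$ and $u\ge G$ on $Y$. Then $u_Y=H_{\tau_Y}G\le H_{\tau_Y}u\le u$ on $L_{\max Y}$. So every majorant of $G$ in $\cS$ majorizes $v$. The same inequality gives $u_Y\le u_{Y'}$ on $L_{\max Y}$ when $Y\subset Y'$.

The function $v$ is nonincreasing, and $v\ge G$ because $u_{\{x\}}(x)=G(x)$. Choose a countable dense set containing the discontinuities of $v$, viewed as a map into $(-\infty,\infty]$. Choose $Y_n$ increasing, with $\max Y_n\to r$, such that $u_{Y_n}\to v$ on this set. The functions $u_{Y_n}$ are nonincreasing, so the convergence also holds at every continuity point of $v$. By monotone convergence, $v\in\cS$.

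For the last assertion, note that $H_TG\le H_Tv\le v$ on $L_b$ when $T\le T_b$. The times $\tau_Y$ approach this bound, and Lemma \ref{cost} concludes the proof.
\end{proof}

\begin{remark}
The payoff of $\tau_Y$ from $x\le\max Y$ is exactly $h(x)(m(x)+u_Y(x))$. So \eqref{rec} provides $\varepsilon$-optimal rules for every Borel reward of finite value. If $G$ is right-continuous, any increasing sequence $Y_n$ with dense union may be used: the limit of $u_{Y_n}$ lies in $\cS$ and majorizes $G$ on a dense set, hence everywhere.

Given the numbers $k(y_j,y_i)$, the recursion takes $O(n^2)$ operations. It is an analogue of the gift wrapping construction of a convex hull \cite{Ja}. Other algorithms which exploit a skip-free structure on a finite state space are given in \cite{Co,GS}.
\end{remark}

\subsection{The equation}
We now assume that
\begin{equation}
\text{$G^+$ has a finite majorant in $\cS$.}\tag{M}
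\end{equation}
If $\delta$ is finite and $G=(g+\delta)/h$, then (M) says exactly that $V$ is finite.

Let $R_a$ be the least element of $\cS$ which majorizes $G^+\one_{L_a}$. For Borel $G$, this is $R_a=\sup_TH_T(G^+\one_{L_a})$. The boundary term is defined by
\begin{equation}\label{defw}
w=\lim_{a\downarrow l}R_a\quad\text{if } l\notin E,\qquad w=0\quad\text{if } l\in E .
\end{equation}

\begin{lemma}\label{repr}
We have $w\in\cS$ and $H_{\sigma_a}w=w$ for all $a\in E$. There is a real nonincreasing function $f$ such that $K|f|$ is finite and $v=w+Kf$.
\end{lemma}

\begin{proof}
Let $\bar u\in\cS$ be a finite majorant of $G^+$, so that $v\le\bar u$. Write $f_n=f_{Y_n}$ and $u_n=Kf_n$. Let $y<b$. For large $n$ we have $f_n(y)\le u_n(y)\le v(y)$. By \eqref{key} and Lemma \ref{cone}(2), we also have
\[
u_n(b)\le H_{\sigma_y}u_n(b)+f_n(y)\big(1-k(b,y)\big)\le\bar u(b)+f_n(y)\big(1-k(b,y)\big).
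\]
Since $u_n(b)$ is eventually increasing, the sequence $f_n(y)$ is bounded. By Helly's theorem, a subsequence of $f_n$ converges pointwise to a real nonincreasing function $f$. By \eqref{key}, $u_n=H_{\sigma_a}u_n+K(f_n\one_{(a,r)})$. Monotone and bounded convergence now give
\begin{equation}\label{split}
v=H_{\sigma_a}v+K(f\one_{(a,r)}),\qquad a\in E .
\end{equation}
If $l\in E$, take $a=l$. Then $H_{\sigma_l}v=v(l)k(\cdot,l)$ and $f(l)=\lim u_n(l)=v(l)$, so $v=Kf$.

Suppose that $l\notin E$ and let $a\downarrow l$. The last term of \eqref{split}, evaluated at $x$, tends to $Kf(x)\in(-\infty,\infty]$. Moreover, $H_{\sigma_a}v(x)\ge v(x)k(x,a)\to0$. Hence $K|f|$ is finite and
\[
w_0:=v-Kf=\lim_{a\downarrow l}H_{\sigma_a}v\ge0 .
\]
By \eqref{key} and \eqref{split}, $H_{\sigma_a}w_0=w_0$ for all $a$. So $w_0\in\cS$ by Lemma \ref{cone}(3).

It remains to show that $w_0=w$. The function $w_0+K(f^+\one_{L_a})$ belongs to $\cS$ and majorizes $G^+\one_{L_a}$, so it majorizes $R_a$. Letting $a\downarrow l$ gives $w\le w_0$. Conversely, $R_a+v(a)^+$ belongs to $\cS$ and majorizes $G$, so it majorizes $v$. Therefore $H_{\sigma_y}v\le R_a+v(a)^+k(\cdot,y)$, and letting $y\downarrow l$ gives $w_0\le R_a$ for every $a$.
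\end{proof}

Say that $b\ge a$ is \emph{admissible} for $a$ if $K(b,[a,b])>0$. Every $b>a$ is admissible, and $a$ itself is admissible when $K(a,\{a\})>0$. Consider the equation
\begin{equation}\label{eq}
f(a)=\sup_{b\ \mathrm{admissible}}\ \frac{G(b)-w(b)-\int_{y<a}f(y)\,K(b,dy)}{K(b,[a,b])}.
\end{equation}
An \emph{initial segment} is a set $I=E\cap(-\infty,c)$ with $l<c\le r$. A \emph{solution on $I$} is a real Borel function on $I$ which satisfies \eqref{eq} at every $a\in I$, and which is $K(b,\cdot)$-integrable on $L_a$ for all $a\in I$ and $b\in E$. No monotonicity is required. Our main result reads as follows.

\begin{theorem}\label{thm}
Assume \textup{(T)} and \textup{(M)}.
\begin{enumerate}
\item Equation \eqref{eq} has exactly one solution $f$ on $E$, and $f$ is nonincreasing. On each initial segment, the restriction of $f$ is the only solution.
\item We have $v=w+Kf$. In particular, if \textup{(F)} holds and $G=g/h-m$, the value of problem \eqref{problem} is
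\[
V(x)=h(x)\Big(m(x)+w(x)+\int f(y)\,K(x,dy)\Big),\qquad x\in E .
\]
\item If the supremum in \eqref{eq} is attained at $b$, then $v(b)=G(b)$, $f$ is constant on $[a,b)$, and $v=H_{\sigma_a\wedge T_b}v$ on $(a,b]$. In terms of \eqref{problem}, it is optimal to stop at $b$, and nothing is lost by continuing until $X$ leaves $(a,b)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
(1) In the setting of \cite{CPT}, conditions (T) and (F) hold, and the only hypothesis left is that $V$ is finite. If $D^*=\sup_EG=\sup_{[x,r)}G$ is finite, then $v(x)=D^*$, because $v$ is nonincreasing and $G\le v\le D^*$. This is \eqref{cpt}.

(2) Suppose that $G\le Kf_0$ near $l$, where $f_0\ge0$ is nonincreasing and $Kf_0$ is finite. Then $R_a\le K(f_0\one_{L_a})$ for $a$ near $l$, so $w=0$. This is the case if $G$ is bounded above near $l$. We also have $w=0$ if $\delta$ is finite and $e^{-A_t}g(X_t)$ has an integrable supremum and tends to $0$ as $t\uparrow\zeta$. Indeed,
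\[
h(x)R_a(x)\le\EE_x\Big[\sup_{t\ge\sigma_a}e^{-A_t}g(X_t)+C_\infty-C_{\sigma_a}\Big].
\]
For rewards of critical growth, we have no closed form for $w$ beyond \eqref{defw}.

(3) For a Borel reward an optimal stopping time need not exist. Under the classical conditions of \cite{Sh}, the first entrance into $\{V=g\}$ is optimal, and the theorem determines this set.

(4) The functions $w+K(f(\cdot\wedge a))$ are majorants of $G$ which agree with $v$ on $L_a$. They play the part of the smooth Gerber--Shiu functions used in \cite{EK1}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm}]
Write $G_0=G-w$ and $K_b=K(b,\cdot)$. By Lemmas \ref{cone}(1), \ref{least} and \ref{repr},
\begin{equation}\label{min}
\text{if $p$ is real and nonincreasing and $Kp\ge G_0$, then $Kp\ge v-w$.}
\end{equation}

\emph{Existence.} Let $f$ be given by Lemma \ref{repr}, and let $\hat f(a)$ denote the right-hand side of \eqref{eq}. Since $G_0\le Kf$ and $f$ is nonincreasing, $\hat f(a)\le f(a)$.

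Fix $a$, and let $p$ be equal to $f$ to the left of $a$ and to $\hat f(a)$ on $[a,r)$. Then $p$ is nonincreasing. We have $Kp(b)\ge G_0(b)$ for admissible $b$ by the definition of $\hat f(a)$, and $Kp(b)=Kf(b)\ge G_0(b)$ for all other $b\in E$. By \eqref{min}, $Kp\ge Kf$, that is,
\[
\int_{[a,b]}\big(\hat f(a)-f(y)\big)K_b(dy)\ge0,\qquad b\ge a .
\]
Hence $\hat f(a)\ge f(b)$ for every admissible $b$. It follows that $f(a+)\le\hat f(a)\le f(a)$, and that $\hat f(a)=f(a)$ if $K_a(\{a\})>0$.

So $\hat f$ is nonincreasing, and it differs from $f$ only at countably many points $a$, all of which satisfy $K_a(\{a\})=0$. For such a point, $K\one_{\{a\}}$ vanishes on $L_a$. It is invariant under $H_{\sigma_a}$ by \eqref{key}, so it vanishes everywhere. Thus $\hat f=f$ almost everywhere for each $K_b$. Consequently, $\hat f$ solves \eqref{eq} and $v=w+K\hat f$. From now on we write $f$ for $\hat f$.

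\emph{Every solution is nonincreasing.} Let $p$ be a solution on an initial segment $I$. Let $a_0<a_1$ belong to $I$ and let $\varepsilon>0$. There is a point $b$, admissible for $a_1$, such that
\[
G_0(b)\ge\int_{z<a_1}p(z)\,K_b(dz)+\big(p(a_1)-\varepsilon\big)K_b([a_1,b]).
\]
For $y\in[a_0,a_1)$, the equation at $y$ gives $G_0(b)\le\int_{z<y}p\,dK_b+p(y)K_b([y,b])$. Put $d=p-p(a_1)+\varepsilon$. Comparing the two inequalities, we get
\[
d(y)\,K_b([y,b])\ge\int_{[y,a_1)}d(z)\,K_b(dz),\qquad a_0\le y<a_1 .
\]
Let $\beta=K_b([a_1,b])>0$. The last inequality shows first that $s=\sup_{[a_0,a_1)}d^-$ is finite, since $d$ is integrable and $K_b([y,b])\ge\beta$. It then shows that
\[
d^-(y)\le s\,\frac{K_b([y,a_1))}{K_b([y,b])}\le(1-\beta)s .
\]
Hence $s=0$ and $p(a_0)\ge p(a_1)-\varepsilon$.

\emph{Uniqueness.} Let $p$ be a solution on $I$. We first check that $Kp\ge G_0$ on $I$. If $K_b(\{b\})>0$, this follows from the equation at $b$. Otherwise $b>l$, and we let $y\uparrow b$ in the inequality $G_0(b)\le\int_{z<y}p\,dK_b+p(y)K_b([y,b])$.

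For $a\in I$, put $p_a=p(\cdot\wedge a)$. Then $Kp_a=Kp\ge G_0$ on $L_a$, and $Kp_a\ge G_0$ on $(a,r)$ by the equation at $a$. By \eqref{min}, $Kp_a\ge Kf$. As $a$ is arbitrary, $Kp\ge Kf$ on $I$.

Now apply the positive operator $H_{\sigma_y}$, for $y\in I$, and use \eqref{key}. This gives $\int_{L_y}p\,dK_b\ge\int_{L_y}f\,dK_b$ for all $b\in E$. Letting $y\uparrow a$, we obtain
\begin{equation}\label{anti}
\int_{z<a}p\,dK_b\ge\int_{z<a}f\,dK_b,\qquad a\in I,\ b\in E;
\end{equation}
for $a=l$ both sides are zero. These integrals enter \eqref{eq} with a minus sign, so $p\le f$ on $I$. Hence equality holds in \eqref{anti}, and \eqref{eq} gives $p=f$ on $I$. This proves (1) and, together with Lemma \ref{least}, also (2).

\emph{Proof of (3).} Put $f_a=f(\cdot\wedge a)\ge f$. If the supremum is attained at $b$, then
\[
G_0(b)=Kf_a(b)\ge Kf(b)\ge G_0(b).
\]
So $v(b)=G(b)$, and $f=f(a)$ holds $K_b$-almost everywhere on $[a,b]$. Since $f$ is nonincreasing and $K_b([y,b])>0$ for $y<b$, we get $f=f(a)$ on $[a,b)$. Therefore
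\[
v=w+f(a)+K\big((f-f(a))\one_{L_a}\big)\qquad\text{on } L_b .
\]
Each of the three terms is invariant under $H_{\sigma_a\wedge T_b}$ on $L_b$.
\end{proof}

\section{Extension to arbitrary discounting and costs}\label{ext}

We now drop (T), (F) and (M). Thus $A$ may vanish, $X$ may be recurrent, and every passage may have infinite expected cost. We take $E=(l,r)$ and, as in \cite{CPT}, we assume that $X$ is regular, that is, $\PP_x(T_y<\infty)>0$ for all $x,y\in E$. For $a\in E$, let $X^a$ be the process killed at $\sigma_a$, with state space $(a,r)$.

\begin{lemma}\label{killed}
The process $X^a$ satisfies the assumptions of Section \ref{prelim}, including \textup{(T)}. It also satisfies \textup{(F)}, and $\sup_{a<x\le b}\EE_x[C_{\sigma_a\wedge T_b}]<\infty$ for every $b>a$.
\end{lemma}

\begin{proof}
Let $a<x<b$. If $\PP_x(T_b<\sigma_a)=0$, then by the strong Markov property every path from $x$ to $b$ would cross $[a,x]$ infinitely often before $T_b$. This is impossible, so $X^a$ reaches $b$ with positive probability.

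Suppose that (T) fails for $X^a$ at some $y<x$. Then $X$, started at $x$, would a.s. complete infinitely many round trips between $x$ and $y$ before $\sigma_a$. These cannot accumulate before $\zeta$, so $X$ would never hit $a$. This contradicts regularity.

Finally, choose $M$ such that $\beta=\PP_a(T_b<\infty,B_{T_b}\le M)>0$. A path from $a$ to $b$ visits each $x\in(a,b]$, so $\PP_x(B_{\sigma_a\wedge T_b}>M)\le1-\beta$ for all such $x$. The strong Markov property at the passage times of the continuous functional $B$ gives $\PP_x(B_{\sigma_a\wedge T_b}>jM)\le(1-\beta)^j$. Hence the expected cost is at most $M/\beta$.
\end{proof}

We mark the objects attached to $X^a$ with the index $a$. In particular, $V_a$ is the value of \eqref{problem} for $X^a$, extended by zero on $L_a$.

\begin{theorem}\label{general}
Let $A$ and $B$ be arbitrary, and let $g$ be any nonnegative Borel function.
\begin{enumerate}
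\item As $a\downarrow l$, $V_a$ increases to $V$. Each $V_a$ is given by the recursion \eqref{rec} for $X^a$, through Lemma \ref{least}.
\item Suppose that $V$ is finite, and let $a\in E$. There is a function $m$ on $(a,r)$ such that
\begin{equation}\label{net}
\EE_x\big[C_{\sigma_a\wedge T_b}-e^{-A_{\sigma_a}}V(X_{\sigma_a})\one_{\{\sigma_a<T_b\}}\big]=h_a(x)\big(m(b)-m(x)\big),\qquad a<x\le b .
\end{equation}
Equation \eqref{eq}, with the kernel $K_a$, with $G=g/h_a-m$ and with $w=0$, has exactly one solution $f$ on $(a,r)$, and
\[
V=h_a\,(m+K_af)\qquad\text{on }(a,r).
\]
\end{enumerate}
\end{theorem}

The function $m$ depends on $V$ only through its values on $L_a$. So the equation continues $V$ exactly to the right of any level, and part (1) supplies the initial condition at $l$ as a limit.

\begin{proof}
(1) The payoff of $T$ for $X^a$ is $\EE_x[e^{-A_T}g(X_T);T<\sigma_a]-\EE_x[C_{T\wedge\sigma_a}]$. Since $g\ge0$, this is at most the payoff of $T\wedge\sigma_a$ for $X$, and for $X^{a'}$ when $a'<a$. If $T$ has finite expected cost, it tends to the payoff of $T$ for $X$ as $a\downarrow l$. This proves the convergence, and Lemma \ref{least} applies to $X^a$ by Lemma \ref{killed}. The argument also shows that in \eqref{problem} we may assume $T\le\sigma_{a'}\wedge T_b$ for some $a'$ and $b$.

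(2) We first show that, for $a<x\le b$,
\begin{equation}\label{dpp}
Q_TV(x)-\EE_x[C_T]\le Q_SV(x)-\EE_x[C_S]\qquad\text{if } S\le T\le\sigma_a\wedge T_b .
\end{equation}
For $V_{a'}$ with $a'<a$, this follows from \eqref{costid} and Lemma \ref{least}. It passes to $V$ by monotone convergence.

In particular, the left-hand side of \eqref{net} is finite. The proof of Lemma \ref{cost} applies to this net cost. It yields the function $m$ and, with $u=V/h_a-m$, the identity
\begin{equation}\label{netid}
Q_TV(x)-\EE_x[C_T]=h_a(x)\big(m(x)+H^a_Tu(x)\big),\qquad T\le\sigma_a\wedge T_b .
\end{equation}
By \eqref{dpp}, $u$ belongs to $\cS_a$, and clearly $u\ge G$.

\emph{The function $u$ is the least such majorant.} Let $\tilde u\in\cS_a$ majorize $G$. Let $T\le\sigma_{a'}\wedge T_b$ and $S=T\wedge\sigma_a$. Using $g\le V$, and \eqref{dpp} at the level $a'$, we get
\begin{align*}
Q_Tg(x)-\EE_x[C_T]&\le Q_TV(x)-\EE_x[C_T]-\EE_x\big[e^{-A_T}(V-g)(X_T);T<\sigma_a\big]\\
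&\le Q_SV(x)-\EE_x[C_S]-\EE_x\big[e^{-A_S}(V-g)(X_S);S<\sigma_a\big]\\
&=h_a(x)\big(m(x)+H_S^aG(x)\big)\le h_a(x)\big(m(x)+\tilde u(x)\big).
\end{align*}
Taking the supremum over $T$ gives $u\le\tilde u$.

\emph{Condition \textup{(M)} holds.} Fix $a'<a<b$. For $y\in(a,b]$, the rule $\sigma_{a'}\wedge T_y$ gives
\[
V(a)\ge g(y)\,\frac{h_{a'}(a)}{h_{a'}(b)}-\EE_a[C_{\sigma_{a'}\wedge T_b}].
\]
So $g$ is bounded on $(a,b]$. By \eqref{net} and Lemma \ref{killed}, $h_aG$ is then bounded above on $(a,b]$, by $M>0$ say. On $[b,r)$ we have $G\le u(b)$. Hence $G^+\le M/h_a+u(b)^+$. This function belongs to $\cS_a$, because $H^a_T(1/h_a)=Q^a_T1/h_a$ is nonincreasing in $T$. Theorem \ref{thm} therefore gives $u=w+K_af$.

\emph{The boundary term vanishes.} By Remark \ref{rem}(2), it suffices to show that $u$ is bounded above near $a$. Apply what has just been proved at a level $a'<a$, and mark the resulting objects with a prime. Put $\tau=\sigma_a\wedge T_b$. By \eqref{netid} at both levels,
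\begin{equation}\label{two}
h_a(x)\big(u(x)-u(b)\big)=h'(x)\big(u'(x)-H'_\tau u'(x)\big),\qquad a<x\le b .
\end{equation}
With $\theta=f'-f'(b)$, we have on $(a',b]$
\[
u'=w'+f'(b)+K'(\theta\one_{(a',a]})+K'(\theta\one_{(a,b]}).
\]
The first three terms are invariant under $H'_\tau$. The last one lies between $0$ and $\theta(a)(1-k'(\cdot,a))$. So \eqref{two} is at most $\theta(a)h'(x)(1-k'(x,a))$. Finally, $1-k'(\cdot,a)$ vanishes on $(a',a]$ and is invariant under $H'_\tau$, whence
\[
h'(x)\big(1-k'(x,a)\big)=\frac{h_a(x)}{h_a(b)}\,h'(b)\big(1-k'(b,a)\big).
\]
Thus $u-u(b)$ is bounded above on $(a,b]$.
\end{proof}

\section{Examples}\label{examples}

\subsection{Linear diffusions}
Let $h=h^+$ and $h^-$ be the increasing and decreasing fundamental solutions, and put $\xi=h^-/h^+$. Then $k(x,y)=\xi(x)/\xi(y)$ for $y\le x$. Taking $w=0$ for simplicity, we find $\int_{y<a}f(y)K(b,dy)=v(a)\xi(b)/\xi(a)$ at interior points $a$. So \eqref{eq} becomes
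\[
f(a)=\sup_{b>a}\frac{G(b)\xi(a)-v(a)\xi(b)}{\xi(a)-\xi(b)}.
\]
The fraction is the intercept at $\xi=0$ of the line through $(\xi(a),v(a))$ and $(\xi(b),G(b))$. The equation therefore builds, tangent by tangent, the concave majorant of \cite{Da,DK}. Here the values of $v$ to the left of $a$ enter only through $v(a)$. When there are jumps, all of them may matter.

\subsection{Spectrally negative L\'evy processes}
Let $X$ be a spectrally negative L\'evy process whose paths are not monotone. Let $\psi$ be its Laplace exponent, and let $A_t=qt$ with $q>0$. Denote by $\Phi$ the positive root of $\psi=q$ and by $W$ the $q$-scale function. Then $h(x)=e^{\Phi x}$.

We use the following facts from \cite[Chapter 8]{Ky}. Under the Esscher transform $\PP^\Phi_x$ the process drifts to $+\infty$, and its overall infimum $I$ satisfies
\[
\PP_x^\Phi(I\ge a)=\psi'(\Phi)e^{-\Phi(x-a)}W(x-a),\qquad a\le x .
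\]
The $q$-potential density of $X$ is $e^{\Phi(x-y)}/\psi'(\Phi)-W(x-y)$.

Since $k(x,y)=\PP_x^\Phi(T_y<\infty)$, the measure $K(x,\cdot)$ is the law of $I$. Without cost, and when $w=0$, Theorem \ref{thm} reads
\[
V(x)=e^{\Phi x}\EE_x^\Phi[f(I)],\qquad
f(a)=\sup_{b}\frac{g(b)-e^{\Phi b}\EE_b^\Phi[f(I);I<a]}{\psi'(\Phi)e^{\Phi a}W(b-a)},
\]
where $b$ ranges over the points with $W(b-a)>0$. This covers, for instance, stable processes and L\'evy measures with atoms or with infinite mean.

\subsubsection{A call option with cost of observations}
Following \cite[Section 5.1.2]{CPT}, take
\[
q=\psi(1)>0,\qquad g(x)=(e^x-\kappa)^+,\qquad B_t=\alpha\int_0^te^{\gamma X_s}\,ds,
\]
with $\kappa,\alpha>0$ and $0<\gamma<1$. Then $\Phi=1$ and $\delta(x)=\alpha e^{\gamma x}/(q-\psi(\gamma))$.

The function $G=e^{-x}(g+\delta)$ is unbounded at $-\infty$, so \eqref{cpt} does not apply. In fact, the expression given in \cite[Proposition 5.1]{CPT} is negative for $x$ near $-\infty$, whereas $V\ge0$. One should abandon the option when the price is low. Put
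\[
F_a(x)=\alpha\int_a^{x\vee a}W(x-y)e^{\gamma y}\,dy,\qquad a^*=\sup\{a;\ F_a\ge g\text{ on }\RR\}.
\]

\begin{proposition}
We have $-\infty<a^*\le\log\kappa$, and there is $b^*\ge\log\kappa$ such that $F_{a^*}(b^*)=g(b^*)$. Moreover, $V=F_{a^*}$ on $(-\infty,b^*]$ and $V=g$ on $[b^*,\infty)$. The first exit time from $(a^*,b^*)$ is optimal.
\end{proposition}

\begin{proof}
Let $\eta(y)=\alpha e^{-(1-\gamma)y}/((1-\gamma)\psi'(1))$. The facts recalled above and Fubini's theorem give
\[
K\eta=\delta/h,\qquad K(\eta(a)-\eta)^+=F_a/h,\qquad K(\eta(\cdot\wedge a))=(\delta+F_a)/h .
\]
As $G\le K(1+\eta)$, condition (M) holds and $w=0$.

The function $e^{-x}F_a(x)$ is nondecreasing in $x$ and tends to $\eta(a)$ as $x\to\infty$. It is at most $\eta(a)-\eta(x)$ for $x\ge a$, and for fixed $x$ it tends to infinity as $a\to-\infty$. Since $e^{-x}g(x)\le1$, it follows that $a^*>-\infty$. Clearly $a^*\le\log\kappa$ and $F_{a^*}\ge g$.

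For large $x$ we have $1-\kappa e^{-x}\le\eta(a^*)-\eta(x)$ and $\eta(x)>\kappa e^{-x}$. So $\eta(a^*)>1$. Hence, as $a\downarrow a^*$, the nonempty sets $\{g>F_a\}$ stay in a compact subset of $[\log\kappa,\infty)$. A limit point of these sets provides $b^*$.

We now check that $f=\eta(\cdot\wedge a^*)$ solves \eqref{eq} on $(-\infty,b^*)$. For $a<b^*$, the fraction in \eqref{eq} equals
\[
f(a)-e^{-b}\,\frac{F_{a\wedge a^*}(b)-g(b)}{K(b,[a,b])}\le f(a).
\]
If $a\ge a^*$, equality holds at $b=b^*$. If $a<a^*$, the subtracted term is at most $\eta(a)-\eta(b)$ for $b$ close to $a$, so it tends to zero as $b\downarrow a$. By Theorem \ref{thm}(1) and (2), $V=F_{a^*}$ on $(-\infty,b^*)$. Since $Kf\in\cS$ majorizes $G$, we also have $V(b^*)\le F_{a^*}(b^*)=g(b^*)$.

It remains to treat $x>b^*$. Bounded stopping times suffice in \eqref{problem}, and $e^{-qt+X_t}$ is a martingale. Hence
\[
V(x)-e^x=\sup_{T\text{ bounded}}\EE_0\Big[e^{-qT}\big((\kappa-e^{x+X_T})^+-\kappa\big)-\alpha\int_0^Te^{-qs+\gamma(x+X_s)}\,ds\Big].
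\]
This is nonincreasing in $x$, is at least $-\kappa$, and equals $-\kappa$ at $b^*$. So $V=g$ on $[b^*,\infty)$. The optimality of the exit time follows from Theorem \ref{thm}(3).
\end{proof}

\subsubsection{The number of thresholds}
For diffusions, $V(x)$ is a supremum over two thresholds \cite[Theorem 3.9]{CPT}. One might hope to replace \eqref{eq} by a similar finite-dimensional optimization. This fails as soon as there are jumps.

\begin{proposition}
Suppose that the L\'evy measure is not zero and that there is no cost. For every $n$ there is a bounded reward such that $V(0)>\sup_DQ_{T_D}g(0)$. Here $D$ ranges over the unions of at most $n$ intervals, and $T_D$ is the first entrance time into $D$.
\end{proposition}

\begin{proof}
Let $-z<0$ belong to the support of the L\'evy measure. Choose $y_1<\dots<y_N$ in $(-z,-z/2)$, with $N=6n+3$. Let $g=\sum_j\phi(\cdot,y_j)$ on $Y=\{y_1,\dots,y_N\}$ and $g=0$ elsewhere. By \eqref{basic}, $V=\sum_j\phi(\cdot,y_j)$, and this value is attained by the first entrance into $Y$. If $T'_j$ denotes the first visit to $y_j$ at or after $T$, then
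\begin{equation}\label{loss}
V(0)-Q_Tg(0)=\EE_0\Big[e^{-qT}(V-g)(X_T)+\sum_j\big(e^{-qT_{y_j}}-e^{-qT_j'}\big)\Big].
\end{equation}
All the terms are nonnegative.

For $1<i<N$, let $\Omega_i$ be the event that $X$ does the following, in this order:
\begin{enumerate}
\item it stays in $(-z/2,z/2)$ until it jumps into $(y_{i-1},y_i)$;
\item it reaches $y_{i+1}$ before going below $y_{i-1}$, and before time $M$;
\item it stays above $y_i$ for a further time $\varepsilon$.
\end{enumerate}
The process can rise to $z+(y_{i-1}+y_i)/2$ before $\sigma_{-z/2}$, and then make a jump close to $-z$ before it has moved far. Hence $\PP_0(\Omega_i)>0$ for all $i$, if $M$ is large and $\varepsilon$ is small.

The set $D$ has at most $2n$ boundary points. So one of the $2n+1$ disjoint intervals $[y_{i-1},y_{i+1}]$, $i=2,5,\dots,N-1$, is contained in $D$ or disjoint from $D$. On the corresponding event $\Omega_i$ there are two possibilities for $T=T_D$. Either $T\le M$ and $X_T\in[-z,z/2]\setminus Y$, or $T\ge T_{y_{i+1}}$, in which case $T_i'\ge T_{y_i}+\varepsilon$. Therefore \eqref{loss} is at least
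\[
e^{-qM}\min\Big(\inf_{[-z,z/2]}V,\ 1-e^{-q\varepsilon}\Big)\min_i\PP_0(\Omega_i).
\]
This bound is positive and does not depend on $D$.
\end{proof}

\end{document}
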